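\documentclass[10pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cC}{\mathfrak{C}}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}
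\newcommand{\norm}[1]{\left\lvert #1\right\rvert}

\title{A Short Proof of the Caffarelli Estimates for Lipschitz Perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\frenchspacing

\maketitle

\begin{abstract}
Gw\'o\'zd\'z recently proved that the Brenier map from the standard Gaussian measure to a log-Lipschitz perturbation is bi-Lipschitz with dimension-free constants. This settled a conjecture of Fathi, Mikulincer, and Shenfeld. We give a short proof of this theorem and of its anisotropic two-marginal form, with the same constants.

We keep the penalised Bregman divergence of the original proof. At a maximum, we test its Hessian on \(d\) explicit vectors and add the resulting scalar inequalities. This replaces the entire Schur-complement analysis. Restricting the target to a ball makes the maximum exist, so no a priori estimate on the map is needed. From optimal transport, we use only the Brenier--McCann theorem and qualitative smoothness.

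In an appendix, which the proof does not use, we show that the optimal Lipschitz constant for an \(L\)-log-Lipschitz perturbation is \(\int\e^{L|t|}\dd\gamma_1(t)\le2\e^{L^2/2}\) in every dimension.
\end{abstract}

\section{Introduction}\label{sec:introduction}

Throughout, \(d\ge1\), and \(\gamma_d\) is the standard Gaussian measure on \(\R^d\). Norms and Lipschitz constants are Euclidean, and \(\preceq\) is the usual order on symmetric matrices. For such a matrix \(M\), we abbreviate \(M[\xi]:=\ip{M\xi}{\xi}\).

By Caffarelli's theorem \cite{Caffarelli}, the Brenier map from \(\e^{-V}\dd x\) to \(\e^{-W}\dd y\) is a contraction when \(D^2V\preceq\Id\preceq D^2W\). Adding Lipschitz functions to \(V\) and \(W\) can destroy both Hessian bounds. Gw\'o\'zd\'z \cite{Gw} showed that a dimension-free Lipschitz estimate survives nonetheless. Our aim is to prove this by a short, direct computation.

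\subsection{Gaussian conjecture}

Fathi, Mikulincer, and Shenfeld \cite[Conjecture 1]{FMS} asked whether, for \(L\)-Lipschitz \(B\), the Brenier map from \(\gamma_d\) to the normalisation of \(\e^{-B}\gamma_d\) has a Lipschitz constant bounded in terms of \(L\) alone. For \(L_a,L_b\ge0\), put
\begin{equation}\label{eq:def-C}
\cC(L_a,L_b):=\inf_{0<\beta<1}\frac1\beta
\exp\!\left(\frac{4(L_b+\beta L_a)^2}{1-\beta^2}\right).
\end{equation}

\begin{theorem}[Gaussian estimate, {\cite[Theorem 1.1]{Gw}}]\label{thm:gaussian}
Let \(B:\R^d\to\R\) be \(L\)-Lipschitz. The Brenier map from \(\gamma_d\) to the probability measure proportional to \(\e^{-B}\gamma_d\) has a representative \(T=\nabla\Phi\) with \(\Phi\in C^{1,1}(\R^d)\), and
\[
\cC(L,0)^{-1}\Id\preceq D^2\Phi\preceq\cC(0,L)\Id
\]
almost everywhere and as distributions. In particular, \(\Lip(T)\le\cC(0,L)\). As \(L\to\infty\), we have \(\log\cC(0,L)=4L^2+\log L+O(1)\).
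\end{theorem}

\subsection{Anisotropic theorem and outline of the proof}

In \cite{Gw}, Theorem~\ref{thm:gaussian} is derived from an anisotropic estimate in which both marginals are perturbed. We prove that estimate in full (Theorem~\ref{thm:anisotropic}). As in \cite{Gw}, we show that
\begin{equation}\label{eq:F}
F(x,z):=\Phi(z)-\Phi(x)-\ip{\nabla\Phi(x)}{z-x}-\theta(\norm{z-x})
\end{equation}
is nonpositive for a suitable penalty \(\theta\). Three changes shorten the argument.

\begin{enumerate}[label=(\roman*)]
\item \emph{Explicit test directions.} At a maximum of \(F\), we move \(x\) and \(z\) in parallel in \(d-1\) directions. Along \(z-x\), we move them in opposite directions and at \emph{different speeds}. The sum of these \(d\) scalar inequalities is the key estimate (Lemma~\ref{lem:reflection}). It replaces the linearised operator, the generalised Schur complement, the pseudoinverse calculus, and the matrix variational problem of \cite[Lemmas 4.1--4.5 and Appendix A]{Gw}.

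\item \emph{An attained maximum.} When the target is restricted to a ball, the sets \(\{F\ge\eta\}\), \(\eta>0\), are compact. We therefore need neither the large-scale estimate imported from \cite{GS} nor a superquadratic tail for \(\theta\). The second penalty \(\varepsilon\Phi\) and the analysis of maximisers as \(\varepsilon\downarrow0\) also disappear.

\item \emph{One scalar hypothesis.} The proof uses the marginals through a single inequality (Theorem~\ref{thm:defect}), which is preserved by ordinary mollification. The anisotropy enters only in a final linear change of variables.
\end{enumerate}

Section~\ref{sec:main} contains the statements and preliminaries, and Section~\ref{sec:proof} contains the proof. We deduce Theorem~\ref{thm:gaussian} in Section~\ref{sec:gaussian}. Appendix~\ref{app:sharp} is a supplement that finds the best possible replacement for \(\cC(0,L)\).

\section{Related works}\label{sec:related}

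Dimension-free Lipschitz maps onto log-Lipschitz perturbations were constructed in \cite{FMS} from the Kim--Milman flow \cite{KM}, which is in general not the optimal transport. For the Brenier map, Colombo, Figalli, and Jhaveri \cite{CFJ} treated a class of compactly supported perturbations. Gozlan and Sylvestre \cite{GS} compared moduli of smoothness and convexity of the two potentials, much as we do in \eqref{eq:defect}. For Lipschitz perturbations, their bounds control the map at large scales. The only earlier proof of Theorems~\ref{thm:gaussian} and~\ref{thm:anisotropic} that we know is the one in \cite{Gw}.

Several of our ingredients are borrowed. The joint maximisation of \eqref{eq:F}, and the definition of \(\theta'\) through its inverse function, are due to Gw\'o\'zd\'z \cite{GwCompact,Gw}, who builds on finite-difference arguments of Valdimarsson \cite{Valdimarsson} and Kolesnikov \cite{Kolesnikov}. The passage to the reverse map in Section~\ref{sec:gaussian} is also used in \cite{Gw}. Truncation to a ball and Lemma~\ref{lem:infinity} come from Caffarelli's original proof \cite{Caffarelli}; see also \cite{CFJ}.

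Reflecting one direction while translating the others is familiar from couplings of diffusions \cite{LR} and from two-point maximum principles \cite{IL,AC}. For compactly supported targets, Gw\'o\'zd\'z applies a reflection adapted to the Hessians to a different two-point function, built from the inverse map \cite[Theorem 1.4 and Section 1.6]{GwCompact}. Our appendix adapts that method. The new step in the main proof is to apply a reflection with unequal speeds to \eqref{eq:F}.

\section{Main anisotropic estimate}\label{sec:main}

\begin{definition}[Gradient width, \cite{Gw}]
For a Lipschitz function \(f:\R^d\to\R\), let \(\cK_f\) be the closed convex hull of the essential range of \(\nabla f\), and put
\[
\omega_f(h):=\sup_{p,q\in\cK_f}\ip{p-q}{h}.
\]
\end{definition}

The function \(\omega_f\) is positively homogeneous, and \(0\le\omega_f(h)\le2\Lip(f)\norm h\).

Given positive-definite matrices \(Q,P\), let \(G\succ0\) be the solution of \(GPG=Q\). For \(H\succ0\), put
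\[
\mathsf R:=G^{-1/2}QG^{-1/2}=G^{1/2}PG^{1/2},
\qquad
\mathsf D_H:=H^{1/2}\mathsf RH^{1/2}-H^{-1/2}\mathsf RH^{-1/2}.
\]
The condition \(H\mathsf RH\succ\mathsf R\) is equivalent to \(\mathsf D_H\succ0\). When it holds and \(a,b\) are Lipschitz, the function
\begin{equation}\label{eq:kH}
k_H(t):=\sup_{\norm u=1}
\Bigl(\omega_a(G^{-1/2}H^{-1/2}u)+\omega_b(G^{1/2}H^{1/2}u)-\frac t2\,\mathsf D_H[u]\Bigr)_+
\qquad(t\ge0)
\end{equation}
is continuous and vanishes for large \(t\). Its integral is the quantity \(\mathcal A^{\mathrm{red}}_{Q,P}(H,a,b)\) of \cite{Gw}.

\begin{theorem}[Anisotropic estimate, {\cite[Theorem 3.2]{Gw}}]\label{thm:anisotropic}
Let \(V,W:\R^d\to\R\) be continuous, with \(D^2V\preceq Q\) and \(D^2W\succeq P\) as distributions, and let \(a,b:\R^d\to\R\) be Lipschitz. Suppose that \(\mu_a\) and \(\nu_b\) are probability measures with densities proportional to \(\e^{-V-a}\) and \(\e^{-W-b}\). For \(H\succ0\) with \(H\mathsf RH\succ\mathsf R\), put
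\[
M_H:=\exp\!\left(\int_0^\infty k_H(t)\dd t\right)G^{1/2}HG^{1/2}.
\]
Then the Brenier map from \(\mu_a\) to \(\nu_b\) has a globally Lipschitz representative \(T=\nabla\Phi\), with \(\Phi\in C^{1,1}(\R^d)\) and
\[
0\preceq D^2\Phi\preceq M_H
\]
almost everywhere and as distributions. Moreover,
\begin{equation}\label{eq:metric}
\bigl|M_H^{-1/2}(T(z)-T(x))\bigr|\le\bigl|M_H^{1/2}(z-x)\bigr|
\qquad(x,z\in\R^d).
\end{equation}
\end{theorem}

We shall obtain this from a statement without matrices. If \(f\) is differentiable at \(x\), its Bregman remainder is
\[
D_f(z,x):=f(z)-f(x)-\ip{\nabla f(x)}{z-x}.
\]

\begin{theorem}[Contraction up to an integrable defect]\label{thm:defect}
Let \(\mu=\e^{-\cV}\dd x\) and \(\nu=\e^{-\cW}\dd y\) be probability measures, where \(\cV,\cW:\R^d\to\R\) are locally Lipschitz. Let \(k:[0,\infty)\to[0,\infty)\) be continuous and integrable. Suppose that, for each unit vector \(u\) and all \(0<r\le t\),
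\begin{equation}\label{eq:defect}
D_{\cV}(x+ru,x)-D_{\cW}(y+tu,y)\le t\,k(t)
\qquad\text{for almost every }(x,y).
\end{equation}
Then the Brenier map from \(\mu\) to \(\nu\) is the gradient of a convex function \(\Phi\in C^{1,1}(\R^d)\), and
\[
\Lip(\nabla\Phi)\le K:=\exp\!\left(\int_0^\infty k(t)\dd t\right).
\]
\end{theorem}

The case \(k=0\) contains Caffarelli's theorem.

\subsection{Gradient widths and remainders}

\begin{lemma}[Remainder bounds]\label{lem:remainders}
Let \(V,W,a,b\) be as in Theorem~\ref{thm:anisotropic}. Then \(V\) and \(W\) are locally Lipschitz. For each \(h\in\R^d\) and almost every \(x\),
\[
D_{V+a}(x+h,x)\le\tfrac12Q[h]+\omega_a(h),
\qquad
D_{W+b}(x+h,x)\ge\tfrac12P[h]-\omega_b(h).
\]
\end{lemma}

\begin{proof}
The functions \(\frac12Q[\,\cdot\,]-V\) and \(W-\frac12P[\,\cdot\,]\) are convex. Hence they are locally Lipschitz, and their remainders are nonnegative. If \(f\) is Lipschitz, Fubini's theorem shows that, for almost every \(x\),
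\[
D_f(x+h,x)=\int_0^1\ip{\nabla f(x+sh)-\nabla f(x)}{h}\dd s,
\]
with both gradients in \(\cK_f\) for almost every \(s\). Thus \(|D_f(x+h,x)|\le\omega_f(h)\).
\end{proof}

\subsection{Regularity and behaviour at infinity}\label{subsec:regularity}

We quote two results on optimal transport.

The first is the Brenier--McCann theorem \cite{Brenier,McCann}. If \(\mu,\nu\) are absolutely continuous probability measures on \(\R^d\), there is a gradient of a convex function \(T=\nabla\Phi\) that pushes \(\mu\) to \(\nu\), and it is unique \(\mu\)-almost everywhere. This is the Brenier map. It is optimal for the quadratic cost when the second moments are finite. The Brenier map \(U\) from \(\nu\) to \(\mu\) satisfies \(U(T(x))=x\) for \(\mu\)-almost every \(x\).

The second concerns the following \emph{smooth setting}:
\begin{equation}\label{eq:setting}
\begin{gathered}
\cV,\cW\in C^\infty(\R^d),\qquad\Omega=\{y:\norm y<N\},\qquad0<N<\infty,\\
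\e^{-\cV}\text{ and }\mathbf 1_\Omega\,\e^{-\cW}\text{ are probability densities}.
\end{gathered}
\end{equation}
Here the Brenier map \(T=\nabla\Phi\) from the first density to the second is a \(C^\infty\) diffeomorphism of \(\R^d\) onto \(\Omega\). For \(d\ge2\), this is Caffarelli's interior regularity in the form of \cite[Theorem 1]{CF}. For \(d=1\), it follows from the formula for the monotone rearrangement. Consequently, \(D^2\Phi\succ0\), and the Monge--Amp\`ere equation
\begin{equation}\label{eq:MA}
\log\det D^2\Phi=\cW\circ T-\cV
\end{equation}
holds everywhere.

\begin{lemma}[Radial limits, after \cite{Caffarelli}]\label{lem:infinity}
In the setting \eqref{eq:setting}, \(T(x)-Nx/\norm x\to0\) as \(\norm x\to\infty\).
\end{lemma}

\begin{proof}
By compactness, it is enough to consider sequences with \(\norm{x_j}\to\infty\), \(x_j/\norm{x_j}\to v\), and \(T(x_j)\to y\in\overline\Omega\). Divide the monotonicity inequality \(\ip{T(x_j)-T(x)}{x_j-x}\ge0\) by \(\norm{x_j}\). In the limit, \(\ip yv\ge\ip{T(x)}v\) for every \(x\). Since \(T\) is onto \(\Omega\), we get \(\ip yv\ge N\), so \(y=Nv\).
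\end{proof}

\section{Proof of the anisotropic estimate}\label{sec:proof}

\subsection{Reflection with unequal speeds}

The key lemma is a calculus statement that involves no measures.

\begin{lemma}[Gain at a joint maximum]\label{lem:reflection}
Let \(\Phi\in C^3(\R^d)\) satisfy \(D^2\Phi\succ0\), and put \(T:=\nabla\Phi\) and \(\ell:=\log\det D^2\Phi\). Let \(\theta\) be \(C^2\) on \((0,\infty)\). Suppose that the function \(F\) in \eqref{eq:F} has a local maximum at \((x,z)\), where \(z-x=ru\), \(r>0\), and \(\norm u=1\). Then
\begin{equation}\label{eq:first-order}
T(z)-T(x)=\theta'(r)u=D^2\Phi(x)(z-x).
\end{equation}
If, in addition, \(\theta'(r)=\lambda r\theta''(r)\) with \(\lambda\ge1\), then
\begin{equation}\label{eq:gain}
-D_\ell(z,x)\ge\lambda-\frac1\lambda.
\end{equation}
\end{lemma}

\begin{proof}
The two equalities in \eqref{eq:first-order} are \(\nabla_zF=0\) and \(\nabla_xF=0\).

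Put \(A:=D^2\Phi(x)\) and \(C:=D^2\Phi(z)\). Let \(E\) be the derivative of \(D^2\Phi\) at \(x\) along the vector \(z-x\), and let \(\Pi\) be the Hessian of \(\theta(\norm{\,\cdot\,})\) at \(z-x\). For \(\xi\in\R^d\) and \(\tau\in\R\), differentiating the four terms of \eqref{eq:F} gives
\[
0\ge\frac{\mathrm d^2}{\mathrm ds^2}\Big|_{s=0}F(x+s\xi,z+s\tau\xi)
=\tau^2C[\xi]-A[\xi]-\bigl(E[\xi]+2(\tau-1)A[\xi]\bigr)-(\tau-1)^2\Pi[\xi].
\]
Choose a basis \(e_1,\dots,e_d\) with \(\ip{Ae_i}{e_j}=\delta_{ij}\) and \(e_1\) parallel to \(u\). For \(i\ge2\), take \(\xi=e_i\) and \(\tau=1\):
\[
E[e_i]\ge C[e_i]-1.
\]
By \eqref{eq:first-order}, \(A[u]=\theta'(r)/r=\lambda\theta''(r)=\lambda\Pi[u]\), so \(\Pi[e_1]=1/\lambda\). Take \(\xi=e_1\) and \(\tau=-\lambda\):
\[
E[e_1]\ge\lambda^2C[e_1]+1+2\lambda-\frac{(1+\lambda)^2}{\lambda}
\ge C[e_1]-1+\lambda-\frac1\lambda.
\]
We add these inequalities, using \(\sum_iM[e_i]=\tr(A^{-1}M)\), and apply \(c-1\ge\log c\) to the eigenvalues of \(A^{-1}C\), which are positive:
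\[
\tr(A^{-1}E)\ge\tr(A^{-1}C)-d+\lambda-\frac1\lambda
\ge\ell(z)-\ell(x)+\lambda-\frac1\lambda.
\]
Since \(\tr(A^{-1}E)=\ip{\nabla\ell(x)}{z-x}\), this is \eqref{eq:gain}.
\end{proof}

\begin{remark}[The choice of speed]
The usual reflection \(\tau=-1\) gives the gain \(4-4/\lambda\). This is bounded, whereas the gain must exceed the defect \(tk(t)\), which can be arbitrarily large. The choice \(\tau=-\lambda\) makes the gain grow linearly in \(\lambda\).
\end{remark}

\subsection{The smooth proof}

\begin{proposition}[Smooth bound]\label{prop:smooth}
In the setting \eqref{eq:setting}, suppose that \eqref{eq:defect} holds for all \(x,y\), with \(k\) and \(K\) as in Theorem~\ref{thm:defect}. Then \(D^2\Phi\preceq K\,\Id\).
\end{proposition}

\begin{proof}
We may assume that \(k>0\), since we can add \(\varepsilon\e^{-t}\) to \(k\) and let \(\varepsilon\downarrow0\) in the conclusion. Put
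\[
\varrho(t):=t\exp\!\left(-\int_t^\infty k(s)\dd s\right),
\qquad\text{so that}\qquad
\frac tK\le\varrho(t)\le t,
\qquad
\frac{t\varrho'(t)}{\varrho(t)}=1+tk(t)\quad(t>0).
\]
Thus \(\varrho\) is an increasing \(C^1\) diffeomorphism of \([0,\infty)\). Define \(\theta\) by \(\theta(0)=0\) and \(\theta'(\varrho(t))=t\). For \(r>0\) and \(t=\theta'(r)\), we have \(\theta''(r)=1/\varrho'(t)\), and hence
\begin{equation}\label{eq:theta}
r\le t\le Kr,
\qquad
\frac{\theta'(r)}{r\theta''(r)}=1+tk(t).
\end{equation}
In particular, \(r^2/2\le\theta(r)\le Kr^2/2\). It suffices to prove that \(F\le0\). Indeed, we then have \(D_\Phi(z,x)\le K\norm{z-x}^2/2\), and letting \(z\to x\) gives the Hessian bound.

Suppose instead that the closed set \(\{F\ge\eta\}\) is nonempty for some \(\eta>0\). On this set, \(z\ne x\), and the convexity of \(\Phi\) gives
\[
\eta+\tfrac12\norm{z-x}^2\le D_\Phi(z,x)\le\norm{T(z)-T(x)}\norm{z-x}.
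\]
Hence \(\norm{z-x}\le4N\) and \(\norm{T(z)-T(x)}\ge\sqrt{2\eta}\). By Lemma~\ref{lem:infinity}, these two inequalities are incompatible for large \(\norm x\). The set is therefore compact, and \(F\) attains its maximum at a pair \((x,z)\) with \(z-x=ru\), \(r>0\), and \(\norm u=1\).

By \eqref{eq:theta}, Lemma~\ref{lem:reflection} applies with \(\lambda=1+tk(t)>1\), where \(t=\theta'(r)\ge r\). Put \(y:=T(x)\). The chain rule and the two equalities in \eqref{eq:first-order} give \(D_{\cW\circ T}(z,x)=D_{\cW}(y+tu,y)\). It now follows from \eqref{eq:MA} and \eqref{eq:gain} that
\[
D_{\cV}(x+ru,x)-D_{\cW}(y+tu,y)=-D_\ell(z,x)
\ge\lambda-\frac1\lambda>\lambda-1=tk(t).
\]
This contradicts \eqref{eq:defect}.
\end{proof}

\subsection{Approximation and change of coordinates}\label{subsec:approximation}

\begin{proof}[Proof of Theorem~\ref{thm:defect}]
Let \(\zeta_n\) be a smooth even probability density supported in \(\{\norm x\le1/n\}\). Put \(\cV_n:=\cV*\zeta_n\) and \(\cW_n:=\cW*\zeta_n\). Convolving \eqref{eq:defect} in \(x\) and in \(y\) shows that \(\cV_n,\cW_n\) satisfy it everywhere, with the same \(k\).

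The functions \(\e^{-\cV_n}\) and \(\mathbf 1_{\{\norm y<n\}}\e^{-\cW_n}\) converge pointwise to the densities of \(\mu\) and \(\nu\). Their integrals are at most one, because Jensen's inequality gives \(\e^{-\cV_n}\le\e^{-\cV}*\zeta_n\), and likewise for \(\cW_n\). By the lemmas of Fatou and Scheff\'e, the integrals tend to one, and the normalised measures \(\mu_n,\nu_n\) converge to \(\mu,\nu\) in total variation. Normalisation does not affect \eqref{eq:defect}. By Proposition~\ref{prop:smooth}, the Brenier maps \(T_n=\nabla\Phi_n\) from \(\mu_n\) to \(\nu_n\) are \(K\)-Lipschitz.

Choose a ball \(O\) with \(\mu(O),\nu(O)>1/2\). For large \(n\), the sets \(O\) and \(T_n^{-1}(O)\) both have \(\mu_n\)-measure greater than \(1/2\), so they meet. Hence \(T_n(0)\) is bounded. Normalise \(\Phi_n(0)=0\). By Arzel\`a--Ascoli, a subsequence of \((\Phi_n)\) converges in \(C^1_{\mathrm{loc}}\) to a convex function \(\Phi\) with \(K\)-Lipschitz gradient. Along this subsequence, for bounded continuous \(\varphi\),
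\[
\int\varphi(\nabla\Phi)\dd\mu
=\lim_n\int\varphi(T_n)\dd\mu
=\lim_n\int\varphi(T_n)\dd\mu_n
=\lim_n\int\varphi\dd\nu_n
=\int\varphi\dd\nu.
\]
By uniqueness, \(\nabla\Phi\) is the Brenier map from \(\mu\) to \(\nu\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:anisotropic}]
Put \(X:=G^{-1/2}H^{-1/2}\) and \(Y:=G^{1/2}H^{1/2}\). Then
\[
X^{-1}=Y^{\mathsf T},
\qquad
Y^{\mathsf T}PY-X^{\mathsf T}QX=\mathsf D_H,
\qquad
YY^{\mathsf T}=G^{1/2}HG^{1/2}.
\]
Let \(\cV:=(V+a)\circ X\) and \(\cW:=(W+b)\circ Y\), with constants added so that \(\e^{-\cV}\) and \(\e^{-\cW}\) are probability densities. For \(\norm u=1\) and \(0<r\le t\), Lemma~\ref{lem:remainders} gives, almost everywhere,
\begin{align*}
D_{\cV}(x+ru,x)-D_{\cW}(y+tu,y)
&\le\frac{r^2}2Q[Xu]+r\,\omega_a(Xu)-\frac{t^2}2P[Yu]+t\,\omega_b(Yu)\\
&\le t\Bigl(\omega_a(Xu)+\omega_b(Yu)-\frac t2\,\mathsf D_H[u]\Bigr)
\le t\,k_H(t).
\end{align*}
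By Theorem~\ref{thm:defect}, the Brenier map \(\nabla\widetilde\Phi\) from \(\e^{-\cV}\) to \(\e^{-\cW}\) is \(K\)-Lipschitz, where \(\log K=\int_0^\infty k_H\).

The function \(\Phi:=\widetilde\Phi\circ Y^{\mathsf T}\) is convex, and its gradient \(T=Y\circ\nabla\widetilde\Phi\circ X^{-1}\) pushes \(\mu_a\) to \(\nu_b\). So \(T\) is the Brenier map. It is Lipschitz, so its distributional and almost-everywhere derivatives agree. We obtain \(0\preceq D^2\Phi\preceq KYY^{\mathsf T}=M_H\). Finally, \(|Y^{-1}(T(z)-T(x))|\le K|Y^{\mathsf T}(z-x)|\), which is \eqref{eq:metric}.
\end{proof}

\section{Two-sided estimates and Gaussian perturbations}\label{sec:gaussian}

\begin{corollary}[Two perturbed Gaussian measures, {\cite[Section 5]{Gw}}]\label{cor:two-sided}
Let \(\Lip(a)\le L_a\) and \(\Lip(b)\le L_b\). The Brenier map from the normalisation of \(\e^{-a}\gamma_d\) to that of \(\e^{-b}\gamma_d\) has a Lipschitz representative \(T=\nabla\Phi\), and
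\[
\cC(L_b,L_a)^{-1}\Id\preceq D^2\Phi\preceq\cC(L_a,L_b)\Id
\]
almost everywhere and as distributions.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:anisotropic} with \(V=W=\norm{\,\cdot\,}^2/2\), \(Q=P=\Id\), and \(H=\beta^{-1}\Id\), where \(0<\beta<1\). Here \(G=\mathsf R=\Id\), and
\[
\int_0^\infty k_H(t)\dd t
\le\int_0^\infty\Bigl(2\beta^{1/2}L_a+2\beta^{-1/2}L_b-\frac t2(\beta^{-1}-\beta)\Bigr)_+\dd t
=\frac{4(L_b+\beta L_a)^2}{1-\beta^2}.
\]
The source has full support, so the continuous representative \(T\) does not depend on \(\beta\). Taking the infimum gives \(\Lip(T)\le\cC(L_a,L_b)\).

For the same reason, the Brenier map \(U\) in the opposite direction is \(\cC(L_b,L_a)\)-Lipschitz. By continuity, \(U(T(x))=x\) for every \(x\). Hence \(\norm{T(z)-T(x)}\ge\cC(L_b,L_a)^{-1}\norm{z-x}\) for all \(x,z\). The matrix \(D^2\Phi\) is symmetric and positive semidefinite almost everywhere, so its eigenvalues lie between the two stated constants.
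\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gaussian}]
Take \(a=0\) and \(b=B\) in Corollary~\ref{cor:two-sided}. For the asymptotics, write \eqref{eq:def-C} as
\[
\log\cC(0,L)=4L^2+\log(2L)+\inf_{0<\beta<1}\left(\frac{(2L\beta)^2}{1-\beta^2}-\log(2L\beta)\right).
\]
The infimum is nonnegative, since \(s^2\ge\log s\). For \(L\ge1\), the choice \(\beta=1/(2L)\) shows that it is at most \(4/3\).
\end{proof}

\appendix

\section{The sharp Gaussian constant}\label{app:sharp}

The example \(B(x)=-L|x_1|\) from \cite[Remark 1]{FMS} and \cite[Section 5]{Gw} leaves a gap between the exponents \(L^2/2\) and \(4L^2\). We show that this example is extremal. The proof carries the inverse two-point comparison of \cite{GwCompact} over to Lipschitz perturbations. It uses that the source is exactly Gaussian, so it does not replace Section~\ref{sec:proof}.

\begin{proposition}[Optimal upper bound]
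In Theorem~\ref{thm:gaussian},
\[
\Lip(T)\le Z_L:=\int_\R\e^{L|t|}\dd\gamma_1(t)\in\bigl[\e^{L^2/2},\,2\e^{L^2/2}\bigr].
\]
Equality holds for \(B(x)=-L|x_1|\) in every dimension.
\end{proposition}

\begin{proof}
\emph{The model.} Let \(\sigma\) be the increasing map from \(Z_L^{-1}\e^{L|t|}\gamma_1\) to \(\gamma_1\). Then \(\sigma(0)=0\), and \(\log\sigma'(s)=\sigma(s)^2/2-s^2/2+L|s|-\log Z_L\). Thus
\begin{equation}\label{eq:model}
\sigma'(0)=1/Z_L,
\qquad
\sigma''/\sigma'=\sigma\sigma'-s+L\quad(s>0).
\end{equation}
For \(B(x)=-L|x_1|\), the Brenier map is \((\sigma^{-1}(x_1),x_2,\dots,x_d)\), so its Lipschitz constant is at least \(Z_L\).

We claim that \(\sigma''(s)\ge0\) for \(s>0\). This is clear from \eqref{eq:model} when \(s\le L\). For \(s>L\), the identity \(\gamma_1([\sigma(s),\infty))=Z_L^{-1}\e^{L^2/2}\gamma_1([s-L,\infty))\) and its derivative give
\[
\sigma(s)\ge s-L,
\qquad
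\frac{\sigma(s)\sigma'(s)}{s-L}=\frac{q(\sigma(s))}{q(s-L)},
\qquad
q(v):=v\,\e^{v^2/2}\!\int_v^\infty\!\e^{-w^2/2}\dd w=\int_0^\infty\!\e^{-w-w^2/(2v^2)}\dd w.
\]
Since \(q\) is increasing, \(\sigma\sigma'\ge s-L\), which proves the claim.

\emph{The comparison.} The approximation in Section~\ref{subsec:approximation} preserves the Gaussian source and the bound \(\Lip(B)\le L\). We may therefore work in the setting \eqref{eq:setting}. The inverse \(U:=T^{-1}\) is the gradient of the Legendre transform \(\Psi\) of \(\Phi\), and on \(\Omega\),
\begin{equation}\label{eq:inverse-MA}
\ell(y):=\log\det D^2\Psi(y)=\tfrac12\norm{U(y)}^2-\tfrac12\norm y^2-B(y)+\text{const}.
\end{equation}
For distinct \(y,z\in\Omega\), write \(z-y=ru\) with \(r>0\) and \(\norm u=1\), and put
\[
J(y,z):=\ip{U(z)-U(y)}{u}-2\sigma(r/2).
\]
It suffices to prove that \(J\ge0\), since letting \(r\downarrow0\) then gives \(D^2\Psi\succeq Z_L^{-1}\Id\).

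Suppose that \(\inf J=-c<0\). The first term of \(J\) is nonnegative, so \(c\) is finite and \(r\) stays away from zero along a minimising sequence \((y_j,z_j)\). Pass to a subsequence converging to \((y,z)\in\overline\Omega\times\overline\Omega\). If \(z\in\partial\Omega\), then \(\norm{U(z_j)}\to\infty\), and \(U(z_j)/\norm{U(z_j)}\to z/N\) by Lemma~\ref{lem:infinity}. As \(\ip z{z-y}>0\), this forces \(\ip{U(z_j)}{u_j}\to+\infty\). Likewise, \(-\ip{U(y_j)}{u_j}\to+\infty\) if \(y\in\partial\Omega\). Each term stays bounded when the corresponding limit is interior. Hence \(y,z\in\Omega\), and the infimum is attained.

Put \(\theta(r):=r(2\sigma(r/2)-c)\). The function \(r(J+c)=\ip{U(z)-U(y)}{z-y}-\theta(r)\) attains its minimum, zero, at \((y,z)\). At this pair, put \(\delta:=U(z)-U(y)\), \(A:=D^2\Psi(y)\), and \(C:=D^2\Psi(z)\), and evaluate \(\sigma,\sigma',\sigma''\) at \(r/2\). Then
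\[
\ip\delta u=2\sigma-c,
\qquad
\theta'(r)=\ip\delta u+r\sigma'>0,
\qquad
\theta''(r)=2\sigma'+\tfrac r2\sigma''>0.
\]
So the Hessian \(\Pi\) of \(\theta(\norm{\,\cdot\,})\) at \(z-y\) is positive definite. The first-order conditions read
\begin{equation}\label{eq:inverse-first}
Au=Cu=\sigma'u-\frac{\delta-\ip\delta uu}{r}.
\end{equation}

Since \(A^{-1}Cu=u\), there is an \(A\)-orthonormal eigenbasis \((e_i)\) of \(A^{-1}C\) with \(e_1=u/\sqrt{\sigma'}\). Put \(\tau_1:=-1\) and \(\tau_i:=C[e_i]^{-1/2}\) for \(i\ge2\), so that \((\tau_ie_i)\) is \(C\)-orthonormal. Let \(E_y,E_z\) be the derivatives of \(D^2\Psi\) at \(y,z\) along \(z-y\). The second-order condition in the direction \((e_i,\tau_ie_i)\) is
\[
E_z[\tau_ie_i]-E_y[e_i]
\ge(\tau_i-1)^2\Pi[e_i]-2(\tau_i-1)(\tau_iC[e_i]-1)
=(\tau_i-1)^2\Bigl(\Pi[e_i]+\frac2{\tau_i}\Bigr).
\]
The right-hand side is nonnegative for \(i\ge2\) and equals \(2r\sigma''/\sigma'\) for \(i=1\). Summing over \(i\), dividing by \(r\), and using \eqref{eq:model}, we get
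\[
\ip{\nabla\ell(z)-\nabla\ell(y)}u\ge2\sigma\sigma'-r+2L.
\]
On the other hand, \eqref{eq:inverse-MA} and \eqref{eq:inverse-first} give
\[
\ip{\nabla\ell(z)-\nabla\ell(y)}u\le\ip\delta{Au}-r+2L\le(2\sigma-c)\sigma'-r+2L.
\]
Since \(c\sigma'>0\), this is a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AC}
B.~Andrews and J.~Clutterbuck.
Proof of the fundamental gap conjecture.
\emph{J. Amer. Math. Soc.}, 24:899--916, 2011.

\bibitem{Brenier}
Y.~Brenier.
Polar factorization and monotone rearrangement of vector-valued functions.
\emph{Comm. Pure Appl. Math.}, 44:375--417, 1991.

\bibitem{Caffarelli}
L.~A. Caffarelli.
Monotonicity properties of optimal transportation and the FKG and related inequalities.
\emph{Comm. Math. Phys.}, 214:547--563, 2000. Erratum, 225:449--450, 2002.

\bibitem{CFJ}
M.~Colombo, A.~Figalli, and Y.~Jhaveri.
Lipschitz changes of variables between perturbations of log-concave measures.
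\emph{Ann. Sc. Norm. Super. Pisa Cl. Sci. (5)}, 17:1491--1519, 2017.

\bibitem{CF}
D.~Cordero-Erausquin and A.~Figalli.
Regularity of monotone transport maps between unbounded domains.
\emph{Discrete Contin. Dyn. Syst.}, 39:7101--7112, 2019. Numbering as in arXiv:1902.07621.

\bibitem{FMS}
M.~Fathi, D.~Mikulincer, and Y.~Shenfeld.
Transportation onto log-Lipschitz perturbations.
\emph{Calc. Var. Partial Differential Equations}, 63, 2024.

\bibitem{GS}
N.~Gozlan and M.~Sylvestre.
Global regularity estimates for optimal transport via entropic regularisation.
arXiv:2501.11382, 2025.

\bibitem{Gw}
M.~Gw\'o\'zd\'z.
Caffarelli estimates under Lipschitz perturbations.
arXiv:2609.04052, 2026.

\bibitem{GwCompact}
M.~Gw\'o\'zd\'z.
Dimension-free Lipschitz bounds for Brenier maps to compact log-concave targets.
arXiv:2608.15906, 2026.

\bibitem{IL}
H.~Ishii and P.-L. Lions.
Viscosity solutions of fully nonlinear second-order elliptic partial differential equations.
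\emph{J. Differential Equations}, 83:26--78, 1990.

\bibitem{KM}
Y.-H. Kim and E.~Milman.
A generalization of Caffarelli's contraction theorem via (reverse) heat flow.
\emph{Math. Ann.}, 354:827--862, 2012.

\bibitem{Kolesnikov}
A.~V. Kolesnikov.
Global H\"older estimates for optimal transportation.
\emph{Math. Notes}, 88:678--695, 2010.

\bibitem{LR}
T.~Lindvall and L.~C.~G. Rogers.
Coupling of multidimensional diffusions by reflection.
\emph{Ann. Probab.}, 14:860--872, 1986.

\bibitem{McCann}
R.~J. McCann.
Existence and uniqueness of monotone measure-preserving maps.
\emph{Duke Math. J.}, 80:309--323, 1995.

\bibitem{Valdimarsson}
S.~I. Valdimarsson.
On the Hessian of the optimal transport potential.
\emph{Ann. Sc. Norm. Super. Pisa Cl. Sci. (5)}, 6:441--456, 2007.

\end{thebibliography}

\end{document}
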